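\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[parfill]{parskip}
\usepackage[most]{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tr}{tr}

\title{Which Norms Admit Approximate Nearest Neighbor Search\\ in Ultra-High Dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the ultra-high dimensional setting, a nearest neighbor data structure must answer a query after reading a number of its coordinates that does not grow with the dimension $d$. Such data structures are known for $\ell_p$ [Herold-Nanongkai-Spoerhase-Varma-Wu, SoCG 2025] and for $\ell_\infty$ [White-Zhang, 2026]. We determine exactly which norms have them.

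The answer is given by \textit{sparse embeddings}: linear maps in which every output coordinate depends on few input coordinates. A family of norms admits constant approximation with query time independent of $d$ if and only if it embeds into $\ell_\infty(\ell_{1/2})$ with constant sparsity and constant distortion. Quantitatively, any adaptive randomized algorithm with approximation $c$ and $t$ probes, even one that handles only two-point datasets, yields a $t$-sparse embedding with distortion $O(ct)$. Conversely, such an embedding yields a data structure for $n$ points with query time $\tilde O(nt)$.

For norms of nontrivial type, we show that any approximation $c$ can be improved to $3+\eps$, at the price of a factor $\mathrm{poly}(ct/\eps)$ in the number of probes. The constant 3 is optimal, and the type assumption cannot be dropped. Finally, we show that every Schatten norm other than the Frobenius norm needs polynomially many probes, and that the $\ell_p$ norms are the only symmetric norms for which every approximation $1+\eps$ is achievable.
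\end{abstract}

\newpage
\section{Introduction}
Fix a norm $\|\cdot\|$ on $\R^d$. In the Approximate Nearest Neighbor (ANN) problem we preprocess a set $X\subset\R^d$ of $n$ points. Later we receive a query $q\in\R^d$, and must name a point $u\in X$ with $\|q-u\|\le c\cdot\min_{v\in X}\|q-v\|$. The quantities of interest are the approximation $c$, the query time and the storage space.

Most of the literature allows query time polynomial in $d$ and asks for time sublinear in $n$. There, a long line of work studies how the geometry of the norm governs what is possible \cite{Ind01, ACP08, ANNRW17, ANNRW18}.

\paragraph{Ultra-High Dimensional ANN} Herold, Nanongkai, Spoerhase, Varma and Wu \cite{HNSVW25} consider the opposite regime $d\gg n$. Here the query is too long to read, so the algorithm \textit{probes} a few of its coordinates. For every fixed $p<\infty$, they obtain a $(1+\eps)$-approximation under $\ell_p$ with query time nearly linear in $n$ and independent of $d$. They also show that $\Omega(\min\{n,d\})$ probes are needed.

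White and Zhang \cite{WZ26} treat $\ell_\infty$. They show that approximation below 3 takes $\Omega(d)$ probes, while for every $k\ge1$ approximation $O(k^{\log_2 3})$ is possible in time $\tilde O(n^{1+1/k})$. Their central notion is the \textit{subset embedding}, which preserves distances by keeping a small set of coordinates.

\paragraph{General Norms} Both works rely on an explicit formula for the norm in terms of single coordinates. Many norms have no such formula, for example matrix norms and norms built from differences of coordinates. A query algorithm could also do much more than these algorithms do. It could use the values it has seen to choose the next probe, and exploit nonlinear relations among them. This raises the basic question about the model.

\begin{question}\label{q:main}
Which norms admit ANN data structures whose query time is independent of the dimension?
\end{question}

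\subsection{Main Results}
We answer Question \ref{q:main} using two notions. The first is the weakest requirement one could place on a norm. We call a norm \textit{$(c,t)$-testable} if, for every dataset of \textit{two} points, some algorithm finds a $c$-approximate nearest neighbor with $t$ probes. The algorithm may be adaptive and randomized, and may use unlimited time and space.

The second notion is geometric. A \textit{$t$-sparse embedding} into $\ell_\infty(\ell_p)$ with distortion $D$ is a finite list of matrices $A_1,A_2,\ldots$, each with at most $t$ nonzero entries per row, such that
\begin{equation}\label{eq:embedding}
  \frac{1}{D}\|z\|\;\le\;\max_j\|A_jz\|_p\;\le\;\|z\|\qquad\text{for all }z\in\R^d .
\end{equation}

\begin{theorem}\label{thm:main}
For any family of norms, in arbitrary dimensions, the following are equivalent. All constants depend only on the family.
\begin{enumerate}
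  \item The norms are $(O(1),O(1))$-testable.
  \item The norms have $O(1)$-sparse embeddings into $\ell_\infty(\ell_{1/2})$ with distortion $O(1)$.
  \item Every set of $n$ points has an ANN data structure with approximation $O(1)$, expected query time $O(n\log n)$, and storage space $O(n^2\log n)$. It makes $O(n\log n)$ probes in the worst case.
\end{enumerate}
\end{theorem}

Both directions are quantitative. The main one turns an arbitrary algorithm into a linear embedding.

\begin{theorem}\label{thm:embed}
Every $(c,t)$-testable norm on $\R^d$, $d\ge2$, has a $t$-sparse embedding
\begin{itemize}
  \item into $\ell_\infty(\ell_p)$ with distortion $O(ct/(1-p))$, for every $p\in[1/2,1)$; and
  \item into $\ell_\infty(\ell_1)$ with distortion $O(ct\log d)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:ds}
Suppose a norm has a $t$-sparse embedding into $\ell_\infty(\ell_p)$ with distortion $D$, for some $p\in[1/2,2]$. Then it has an ANN data structure with
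\begin{itemize}
  \item Approximation $O(D)$;
  \item $O(nt\log n)$ probes and expected query time $O(nt\log n)$; and
  \item Storage space $O(n^2t\log n)$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} follows at once: Theorem \ref{thm:embed} gives $(1)\Rightarrow(2)$, Theorem \ref{thm:ds} gives $(2)\Rightarrow(3)$, and taking $n=2$ gives $(3)\Rightarrow(1)$.

Next we ask how good the approximation can be. Many norms have \textit{nontrivial type} (see Section \ref{sec:prelim}); examples are the $\ell_p$ and Schatten-$p$ norms with $1<p<\infty$. For all such norms, the approximation factor affects the number of probes only polynomially until it reaches 3.

\begin{theorem}\label{thm:boost}
Fix $s\in(1,2]$, and suppose a norm is $(c,t)$-testable and has type $s$ with constant $T$. For every $\eps\in(0,1)$ there is $\tau=(2cTt/\eps)^{O_s(1)}$ such that the norm has an ANN data structure with
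\begin{itemize}
  \item Approximation $3+\eps$;
  \item $O(n\tau\log n)$ probes and query time $O(n^2+n\tau\log n)$; and
  \item Storage space $O(n^2\tau\log n)$.
\end{itemize}
\end{theorem}

The constant 3 is optimal, even for norms within a factor 6 of $\ell_2$ (Lemma \ref{lem:three}). Without the type assumption, no absolute constant can take its place (Lemma \ref{lem:notype}).

Theorem \ref{thm:embed} reduces lower bounds against all adaptive algorithms to a calculation about one sparse linear functional. We illustrate this on Schatten norms, which include the nuclear norm ($\alpha=1$) and the spectral norm ($\alpha=\infty$).

\begin{corollary}\label{cor:schatten}
Let $\alpha\in[1,\infty]$. If the Schatten-$\alpha$ norm on $m\times m$ matrices is $(c,t)$-testable, then $ct^{3/2}=\Omega(m^{|1/2-1/\alpha|})$. Conversely, it is $(3+\eps,O(m^{|1-2/\alpha|}/\eps^2))$-testable for every $\eps\in(0,1)$.
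\end{corollary}

Last, we show that the $(1+\eps)$-approximations of \cite{HNSVW25} extend to no other symmetric norm. A norm on finitely supported sequences is \textit{symmetric} if it is invariant under permuting coordinates and changing signs. We normalize it so that the standard basis vectors have norm 1.

\begin{theorem}\label{thm:rigid}
Consider a symmetric norm. Suppose that for every $\eps>0$ there is a $t$ such that its restriction to $\R^d$ is $(1+\eps,t)$-testable for all $d$. Then it is the $\ell_p$ norm for some $p\in[1,\infty)$.
\end{theorem}

We prove Theorem \ref{thm:rigid} in Appendix \ref{sec:lower-proofs}.

These results concern query time, probes and storage. For a general norm the embedding is obtained nonconstructively, and we claim no bound on the preprocessing time. We also leave open whether the factor $t$ in Theorem \ref{thm:embed} is necessary, and whether the factor $\log d$ at $p=1$ can be removed.

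\subsection{Technical Overview}
Consider the dataset $\{0,x\}$ with $\|x\|=1$. An ANN algorithm must distinguish the query $E$ from the query $x+E$ whenever the noise $E$ has small norm. We want to replace this algorithm by a linear test: a random sparse vector $a$ with $\ip{a}{x}=1$ such that $\ip{a}{e}$ is typically bounded, for every $e$ in the unit ball. By the minimax theorem, it suffices to find one sparse $a$ for each distribution $\mu$ on the unit ball.

Running the algorithm on noise drawn from $\mu$ does not help. Such noise may be highly structured. For instance, its first coordinate could encode the location of a coordinate that is free of noise. An algorithm can exploit this, and its success then says nothing about linear tests.

Instead, we take many independent samples from $\mu$ and add them with Gaussian coefficients. Given the samples, the noise is Gaussian, with some covariance $\Sigma$. Let $S$ be the set of coordinates that the algorithm probes. The \textit{leverage} $v_S^\top\Sigma_S^{-1}v_S$ measures how visible a vector $v$ is on $S$ against this noise. We prove two facts.
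\begin{enumerate}
  \item With constant probability, $x$ has large leverage. Otherwise the algorithm would not notice it.
  \item A fresh sample from $\mu$ has small leverage.
\end{enumerate}
Together they show that $\Sigma_S^{-1}x_S$, suitably scaled, is the vector $a$ we want.

The second fact is the heart of the proof. The leverages of the samples inside the noise sum to at most $t$, however $S$ was chosen. But $S$ depends on those samples, so this does not directly say anything about a fresh one. We bridge the gap with a pointwise inequality: adding a sample of leverage $\lambda$ to the noise multiplies the density of any transcript by at least $(1+\lambda)^{-1/2}$.

An embedding requires a moment bound, and not only a bound that holds with constant probability. To get one we use about $t2^{jp}$ samples of weight $2^{-j}$, for each scale $j$. The total weight is $O(t/(1-p))$, which explains both the distortion and the condition $p<1$. If the norm has type $s>1$, the samples partly cancel, and we can take $1<p<s$. The target space is then normed, and the Hahn--Banach theorem gives a sparse unbiased estimator for \textit{every} linear functional. This is the source of Theorem \ref{thm:boost}.

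In the other direction, a sparse embedding gives a cheap test that compares two data points. We apply these tests in a knockout tournament, always comparing two points whose distance is close to the diameter of the survivors.

\subsection{Related Work}
\paragraph{Sketching and Embeddings} The closest precedent for Theorem \ref{thm:embed} is due to Andoni, Krauthgamer and Razenshteyn \cite{AKR18}. They show that a norm with $b$-bit distance sketches of approximation $c$ embeds linearly into $\ell_{1-\eps}$ with distortion $O(bc/\eps)$. The form of our statement is modeled on theirs, but their theorem does not apply here. A sketch may depend on the whole vector, whereas our algorithms may depend on the dataset and read unboundedly many bits per probe. For example, $\ell_\infty$ is testable but has no small sketches.

\paragraph{Hypothesis Selection} Pairwise tests and tournaments with approximation 3 are classical in density estimation \cite{DL01}. The rule of always comparing the farthest surviving pair is due to Mahalanabis and \v{S}tefankovi\v{c} \cite{MS08}. Applied to the deciding coordinates of \cite{WZ26}, it already gives a 3-approximation under $\ell_\infty$ with $n-1$ probes, and we claim no novelty for that special case. Section \ref{sec:ann} uses their rule and a faster approximate version of it.

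\paragraph{Analytic Tools} Our noise imitates the series representation of a $p$-stable random vector. Its combination with a minimax argument is in the spirit of the factorization theorems of Nikishin and Maurey \cite{Mau74}. Bounding the leverage of a fresh sample by exchangeability is an idea from randomized linear algebra \cite{CLMMPS15}. Gaussian mixtures have been used against adaptive algorithms in information-based complexity \cite{KNW24}; see \cite{KNU24} for the power of adaptivity in that setting. The second half of the proof of Theorem \ref{thm:rigid} follows Bohnenblust's characterization of $L_p$ \cite{Boh40}.

\section{Preliminaries}\label{sec:prelim}
A memory word holds a real number or an index in $[d]$. Arithmetic operations and probes take unit time, and we do not track bit precision. Datasets consist of distinct points, and a query algorithm outputs the name of a data point. A vector is \textit{$t$-sparse} if it has at most $t$ nonzero entries.

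\begin{definition}[Testable Norm]
A norm on $\R^d$ is \textit{$(c,t)$-testable} if every two-point dataset has a randomized algorithm that, on every query, makes at most $t$ probes and returns a $c$-approximate nearest neighbor with probability at least $2/3$. A randomized algorithm is a distribution over measurable adaptive decision trees.
\end{definition}

We may assume that $t\le d$ and that the algorithm always probes exactly $t$ distinct coordinates.

\begin{definition}[Type]
Let $s\in[1,2]$ and $T\ge1$. A norm has \textit{type $s$ with constant $T$} if
$\E\|\sum_kg_kv_k\|\le T(\sum_k\|v_k\|^s)^{1/s}$
for all finite sequences of vectors $v_k$, where the $g_k$ are independent standard Gaussians.
\end{definition}

Every norm has type 1 with constant 1. Type $s>1$ is called nontrivial.

For a tuple $S$ of distinct coordinates, $v_S$ denotes the restriction of a vector $v$, and $\Sigma_S$ denotes the principal submatrix of a matrix $\Sigma$. If $\Sigma$ is positive definite, we define
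\[
  \lev_{\Sigma,S}(v)=v_S^\top(\Sigma_S)^{-1}v_S=\max\left\{\frac{\ip{a}{v}^2}{a^\top\Sigma a}\;:\;a\neq0\text{ supported on }S\right\}.
\]
The second expression shows that $\lev_{\Sigma,S}(v)\le v^\top\Gamma^{-1}v$ whenever $0\prec\Gamma\preceq\Sigma$. We write $\varphi_M$ for the density of the Gaussian distribution $N(0,M)$.

Fix a deterministic algorithm. Its \textit{transcript} is the sequence $y\in\R^t$ of values it reads. The transcript determines the tuple $S(y)$ of probed coordinates, as well as the output.

\begin{lemma}\label{lem:density}
If the query has distribution $N(v,\Sigma)$, then the transcript has density $y\mapsto\varphi_{\Sigma_S}(y-v_S)$, where $S=S(y)$.
\end{lemma}
\begin{proof}
Fix a tuple $S$ and a measurable set $B\subseteq\{y:S(y)=S\}$. By induction on the probes, the transcript on query $q$ lies in $B$ if and only if $q_S\in B$. The vector $q_S$ has distribution $N(v_S,\Sigma_S)$, and the finitely many sets $\{y:S(y)=S\}$ partition $\R^t$.
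\end{proof}

We will also use the following standard results.
\begin{itemize}
  \item \textit{John's theorem.} For every norm on $\R^d$ there is a positive definite $\Sigma_0$ with $\|z\|^2\le z^\top\Sigma_0^{-1}z\le d\|z\|^2$ for all $z$.
  \item \textit{The von Bahr--Esseen inequality} \cite{vBE65}. If $Y_1,\ldots,Y_M$ are independent with mean zero and $1\le p\le2$, then $\E|\sum_iY_i|^p\le2\sum_i\E|Y_i|^p$.
  \item \textit{Bonami's lemma} \cite{OD14}. A polynomial $Z$ of degree at most 2 in independent uniform signs satisfies $\E Z^4\le81(\E Z^2)^2$.
\end{itemize}

\section{Sparse Embeddings}\label{sec:sparse}
Sparse embeddings were defined in \eqref{eq:embedding}, where $\|y\|_p=(\sum_k|y_k|^p)^{1/p}$ also for $p<1$. We call the matrices $A_j$ \textit{blocks}. A subset embedding has the same form, with each block selecting a single coordinate. However, a subset embedding serves one dataset, while a sparse embedding serves all of $\R^d$. It may therefore have a huge number of rows. Our data structures store only a small sample of them.

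\subsection{Results for Sparse Embeddings}
We begin with examples. A norm is \textit{unconditional} if it is invariant under changing the signs of coordinates.

\begin{lemma}\label{lem:examples}
Let $U$ be an unconditional norm on $\R^m$, and let $B$ be an injective $m\times d$ matrix with $t$-sparse rows. Then the norm $z\mapsto U(Bz)$ has a $t$-sparse embedding into $\ell_\infty(\ell_1)$ with distortion 2.
\end{lemma}
\begin{proof}
Let $F$ be a finite $\frac12$-net of the dual unit ball of $U$. For each $f\in F$, take the block $\mathrm{diag}(f)B$. By unconditionality, $\sum_i|f_i||y_i|\le U(y)$ for all $y$. On the other hand, every $y$ has some $f\in F$ with $\ip{f}{y}\ge U(y)/2$.
\end{proof}

So Theorem \ref{thm:ds} applies to every unconditional norm. It also applies to norms such as the total variation $|z_1|+\sum_i|z_{i+1}-z_i|$, which is far from unconditional: changing signs can multiply it by $2d-1$.

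Our main technical result is the following.

\begin{theorem}\label{thm:general}
Suppose a norm on $\R^d$ is $(c,t)$-testable and has type $s\in[1,2]$ with constant $T$. Let $p\in[1/2,s]$, and put
\[
  J=\lceil\log_2d\rceil,\qquad\Lambda=T\Big(t\sum_{j=0}^J2^{-j(s-p)}\Big)^{1/s}.
\]
Then the norm has a $t$-sparse embedding into $\ell_\infty(\ell_p)$ with distortion $O(c\Lambda)$. The hidden constant is absolute.
\end{theorem}

The sum in $\Lambda$ is at most $J+1$. If $p<s$, it is also at most $3/(s-p)$, because $1-2^{-u}\ge u/3$ for $u\in[0,3/2]$. Taking $s=T=1$ thus gives Theorem \ref{thm:embed}.

\subsection{Sparse Embedding Construction}
We now prove Theorem \ref{thm:general}. Set
\[
  r=\frac1{3c},\qquad\sigma=\frac{r}{48\Lambda},\qquad\eta=\frac{r}{48\sqrt d},\qquad\kappa=\frac{2^{18}}{\sigma}=O(c\Lambda),
\]
and let $\Sigma_0$ be the matrix from John's theorem. Fix a vector $x$ with $\|x\|=1$ and a finitely supported distribution $\mu$ on the unit ball. Our first goal is a single sparse functional that separates $x$ from samples of $\mu$. We obtain it by running the algorithm for the dataset $\{0,x\}$ on the following noise.

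\begin{tcolorbox}[breakable, enhanced]
\textbf{The Noise Generated by $\mu$}
\begin{enumerate}
  \item Let $N=\big\lceil t\sum_{j=0}^J2^{jp}\big\rceil$.
  \item Draw $V_1,\ldots,V_N$ independently, each as follows. Sample $e\sim\mu$. For $j=0,\ldots,J$, take the vector $2^{-j}\sigma e$ with probability $t2^{jp}/N$. With the remaining probability take $0$.
  \item Let $\Sigma=\eta^2\Sigma_0+\sum_{k=1}^{N-1}V_kV_k^\top$, and draw the noise $E\sim N(0,\Sigma)$.
\end{enumerate}
The last vector $V_N$ is not part of the noise. It serves as the fresh sample.
\end{tcolorbox}

\begin{lemma}\label{lem:advantage}
There is a deterministic algorithm with $t$ probes such that
\[
  \Pr[\text{it outputs $0$ on the query }E]-\Pr[\text{it outputs $0$ on the query }x+E]\ge\tfrac14 .
\]
\end{lemma}
\begin{proof}
We may write $E=\eta G+\sum_{k<N}g_kV_k$, where $G\sim N(0,\Sigma_0)$ and the $g_k$ are standard Gaussians, all independent. By the choice of $\Sigma_0$, we have $\E\|G\|\le\sqrt d$. By the type inequality and Jensen's inequality,
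\[
  \E\Big\|\sum_{k<N}g_kV_k\Big\|\le T\Big(\sum_{k<N}\E\|V_k\|^s\Big)^{1/s}\le T\sigma\Big(t\sum_{j=0}^J2^{jp}2^{-js}\Big)^{1/s}=\sigma\Lambda .
\]
So $\E\|E\|\le r/24$, and $\|E\|\le r$ with probability at least $23/24$.

In that case $\|E\pm x\|\ge2/3>c\|E\|$. Hence $0$ is the only valid answer on the query $E$, and $x$ is the only valid answer on the query $x+E$. The randomized algorithm for $\{0,x\}$ is therefore correct on each of them with probability at least $\frac23\cdot\frac{23}{24}=\frac{23}{36}$. For this algorithm the displayed difference is at least $\frac{10}{36}$. Some choice of its random bits achieves at least $\frac14$.
\end{proof}

Fix this deterministic algorithm. In the next two lemmas, $S$ denotes the tuple it probes on the query $E$. Thus $(\Sigma,S)$ is a random pair, independent of $V_N$. We first show that $x$ is often visible.

\begin{lemma}\label{lem:signal}
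With probability at least $1/8$, we have $\lev_{\Sigma,S}(x)>2^{-11}$.
\end{lemma}
\begin{proof}
For $\theta\in\R$, let $P_\theta$ be the joint law of $\Sigma$ and the transcript $y$ on the query $\theta x+E$. Write
\[
  \lambda=\lev_{\Sigma,S(y)}(x),\qquad Z=x_{S(y)}^\top(\Sigma_{S(y)})^{-1}y .
\]
By Lemma \ref{lem:density}, $dP_\theta/dP_0=\exp(\theta Z-\theta^2\lambda/2)$. In particular, this expression has expectation 1 under $P_0$.

Consider the event $B=\{\lambda\le2^{-11},\ Z\le-1/16\}$. On $B$, the likelihood ratio for $\theta=-128$ is at least $e^{8-4}$. So $P_0(B)\le e^{-4}$ by Markov's inequality. If $\lambda\le2^{-11}$ and $B$ does not occur, then
\[
  \frac{dP_1}{dP_0}\ge\exp\Big(-\frac1{16}-2^{-12}\Big)\ge1-\frac1{15}.
\]
It follows that every event $H$ satisfies
\[
  P_0(H)-P_1(H)\le P_0(\lambda>2^{-11})+e^{-4}+\frac1{15}\le P_0(\lambda>2^{-11})+\frac18 .
\]
Take $H$ to be the event that the output is $0$, and apply Lemma \ref{lem:advantage}.
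\end{proof}

The next lemma shows that the algorithm cannot steer toward coordinates on which a fresh sample is very visible.

\begin{lemma}\label{lem:noise}
If $e\sim\mu$ is independent of $(\Sigma,S)$, then $\E\big[\lev_{\Sigma,S}(\sigma e)^{p/2}\big]\le7$.
\end{lemma}
\begin{proof}
Let $\Sigma^+=\Sigma+V_NV_N^\top$. Run the same algorithm on a query drawn from $N(0,\Sigma^+)$, and let $S^+$ be the tuple it probes. Since $\sum_{k\le N}V_kV_k^\top\preceq\Sigma^+$, we always have
\[
  \sum_{k=1}^N\lev_{\Sigma^+,S^+}(V_k)=\tr\Big((\Sigma^+_{S^+})^{-1}\sum_{k=1}^N(V_k)_{S^+}(V_k)_{S^+}^\top\Big)\le t .
\]
The joint law of $V_1,\ldots,V_N$ and this query is invariant under permuting the $V_k$. Therefore
\begin{equation}\label{eq:exchange}
  \E\lev_{\Sigma^+,S^+}(V_N)\le t/N .
\end{equation}

We now transfer this bound from $S^+$ to $S$. Condition on $V_1,\ldots,V_N$. For $y\in\R^t$, write $I=S(y)$ and $\lambda(y)=\lev_{\Sigma,I}(V_N)$. The Sherman--Morrison formula and the matrix determinant lemma give
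\[
  \lev_{\Sigma^+,I}(V_N)=\frac{\lambda(y)}{1+\lambda(y)},\qquad\det\Sigma^+_I=(1+\lambda(y))\det\Sigma_I .
\]
Moreover $(\Sigma_I^+)^{-1}\preceq(\Sigma_I)^{-1}$, and so
\[
  \varphi_{\Sigma_I^+}(y)\ge(1+\lambda(y))^{-1/2}\,\varphi_{\Sigma_I}(y).
\]
Define $\psi(\lambda)=\lambda(1+\lambda)^{-3/2}$. By Lemma \ref{lem:density}, the conditional expectation of $\lev_{\Sigma^+,S^+}(V_N)$ equals
\[
  \int\frac{\lambda(y)}{1+\lambda(y)}\,\varphi_{\Sigma^+_{S(y)}}(y)\,dy\;\ge\;\int\psi(\lambda(y))\,\varphi_{\Sigma_{S(y)}}(y)\,dy .
\]
The right side is the conditional expectation of $\psi(\lev_{\Sigma,S}(V_N))$. By \eqref{eq:exchange}, we conclude that $\E\,\psi(\lev_{\Sigma,S}(V_N))\le t/N$.

Put $L=\lev_{\Sigma,S}(\sigma e)$. Since $V_N$ is independent of $(\Sigma,S)$, substituting its distribution gives
\begin{equation}\label{eq:scales}
  \E\sum_{j=0}^J2^{jp}\,\psi(4^{-j}L)\le1 .
\end{equation}
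Since $\Sigma\succeq\eta^2\Sigma_0$ and $\|e\|\le1$, we have $L\le\sigma^2d/\eta^2=d^2/\Lambda^2\le4^J$.

If $L>1$, choose $j\in\{1,\ldots,J\}$ with $4^{j-1}<L\le4^j$. Then $2^{jp}\ge L^{p/2}$. Also $\psi(4^{-j}L)\ge\psi(1/4)>1/6$, because $\psi$ is increasing on $[0,2]$. So in all cases
\[
  L^{p/2}\le1+6\sum_{j=0}^J2^{jp}\psi(4^{-j}L),
\]
and the lemma follows from \eqref{eq:scales}.
\end{proof}

\begin{lemma}\label{lem:functional}
There is a $t$-sparse vector $a$ with $\ip{a}{x}=1$ and $\E_{e\sim\mu}|\ip{a}{e}|^p\le\kappa^p$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:noise} and Markov's inequality, $\E_{e\sim\mu}\lev_{\Sigma,S}(\sigma e)^{p/2}$ exceeds 64 with probability at most $7/64<1/8$. By Lemma \ref{lem:signal}, some pair $(\Sigma,S)$ has this quantity at most 64 and also has $\lev_{\Sigma,S}(x)>2^{-11}$.

Let $a$ equal $(\Sigma_S)^{-1}x_S/\lev_{\Sigma,S}(x)$ on $S$, and zero elsewhere. Then $\ip{a}{x}=1$. By Cauchy--Schwarz,
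\[
  |\ip{a}{e}|\le\sqrt{\frac{\lev_{\Sigma,S}(e)}{\lev_{\Sigma,S}(x)}}\le\frac{2^6}{\sigma}\sqrt{\lev_{\Sigma,S}(\sigma e)} .
\]
Hence $(\E_{e\sim\mu}|\ip{a}{e}|^p)^{1/p}\le2^6\cdot64^{1/p}/\sigma\le\kappa$, using $p\ge1/2$.
\end{proof}

It remains to remove the dependence on $\mu$ and to assemble the blocks. For a finitely supported distribution $\nu$ on $\R^d$, write $|z|_\nu=(\E_{a\sim\nu}|\ip{a}{z}|^p)^{1/p}$. Since $p\ge1/2$,
\begin{equation}\label{eq:subadd}
  |z+z'|_\nu^{1/2}\le|z|_\nu^{1/2}+|z'|_\nu^{1/2}.
\end{equation}

\begin{lemma}\label{lem:minimax}
For every unit vector $x$ there is a finitely supported distribution $\nu$ on $t$-sparse vectors such that $|x|_\nu=1$ and $|z|_\nu\le8\kappa\|z\|$ for all $z\in\R^d$.
\end{lemma}
\begin{proof}
Let $F$ be a finite $\frac14$-net of the unit ball, contained in the ball. Let $K\subset\R^F$ be the convex hull of the vectors $(|\ip{a}{e}|^p)_{e\in F}$, where $a$ ranges over the $t$-sparse vectors with $\ip{a}{x}=1$. Let $Q$ be the open convex set of vectors all of whose entries are less than $(2\kappa)^p$.

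Suppose $K\cap Q=\emptyset$, and take a separating hyperplane. Since $Q$ is unbounded below in each coordinate, its normal can be scaled to a probability distribution $\mu$ on $F$. Then $\E_{e\sim\mu}|\ip{a}{e}|^p\ge(2\kappa)^p$ for every such $a$, contradicting Lemma \ref{lem:functional}.

So $K$ meets $Q$. This gives a distribution $\nu$ with $|x|_\nu=1$ and $|e|_\nu\le2\kappa$ for all $e\in F$. Let $M$ be the maximum of $|\cdot|_\nu$ on the unit ball. By \eqref{eq:subadd}, $M^{1/2}\le(2\kappa)^{1/2}+(M/4)^{1/2}$, and so $M\le8\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take a finite $\frac1{32\kappa}$-net of the unit sphere. For each $x$ in the net, let $\nu_x$ be given by Lemma \ref{lem:minimax}. Let $A_x$ be the block with one row $\nu_x(a)^{1/p}\,a/(8\kappa)$ for each $a$ in the support of $\nu_x$. Its rows are $t$-sparse, and
\[
  \|A_xz\|_p=\frac{|z|_{\nu_x}}{8\kappa}\le\|z\| .
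\]
Given a unit vector $z$, pick a net point $x$ with $\|z-x\|\le\frac1{32\kappa}$. Then $|z-x|_{\nu_x}\le\frac14$, and \eqref{eq:subadd} gives $|z|_{\nu_x}\ge\frac14$. Thus $\|A_xz\|_p\ge\frac1{32\kappa}$, and the distortion is at most $32\kappa=O(c\Lambda)$.
\end{proof}

\subsection{Lower Bound}
A sparse functional cannot average away random signs. By Theorem \ref{thm:embed}, this gives an easily checked obstruction to testability.

\begin{lemma}\label{lem:signs}
Suppose a norm is $(c,t)$-testable. Let $x,y\in\R^d$ satisfy $|x_i|=|y_i|$ for all $i$. Let $\xi_1,\ldots,\xi_d$ be distinct multilinear monomials of degree at most 2 in independent uniform signs, and put $e=(\xi_iy_i)_{i\in[d]}$. Then $\|x\|\le O(ct^{3/2})\cdot\E\|e\|$.
\end{lemma}
\begin{proof}
Take a $t$-sparse embedding into $\ell_\infty(\ell_{1/2})$ with distortion $D=O(ct)$, and a block $A$ with $\|Ax\|_{1/2}\ge\|x\|/D$. Let $a$ be a row of $A$, and put $Z=\ip{a}{e}$. The monomials are orthonormal, so
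\[
  \E Z^2=\sum_ia_i^2x_i^2\ge\frac{\ip{a}{x}^2}{t}.
\]
By Bonami's lemma and the Paley--Zygmund inequality, $Z^2\ge\frac12\E Z^2$ with probability at least $1/324$. Hence $\E|Z|^{1/2}=\Omega(t^{-1/4}|\ip{a}{x}|^{1/2})$. Summing over the rows of $A$,
\[
  (\E\|e\|)^{1/2}\ge\E\|Ae\|_{1/2}^{1/2}=\Omega\big(t^{-1/4}(\|x\|/D)^{1/2}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary \ref{cor:schatten}]
Let $y$ be the all-ones matrix. All its Schatten norms equal $m$. Recall that an $m\times m$ matrix of independent signs has expected spectral norm $O(\sqrt m)$.

For $\alpha\ge2$, take $x=y$ and let the $\xi_{ij}$ be independent signs. Then $\E\|e\|=O(m^{1/2+1/\alpha})$, so $\|x\|/\E\|e\|=\Omega(m^{1/2-1/\alpha})$.

For $\alpha\le2$, let $x$ be a sign matrix of spectral norm $O(\sqrt m)$. Its squared singular values sum to $m^2$, so $\|x\|=\Omega(m^{1/2+1/\alpha})$. Take $\xi_{ij}=u_iv_j$ for independent signs $u_i,v_j$. Then $e$ has rank one and $\|e\|=m$, so $\|x\|/\E\|e\|=\Omega(m^{1/\alpha-1/2})$.

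In both cases, apply Lemma \ref{lem:signs}.
\end{proof}

\section{ANN Data-Structure Constructions}\label{sec:ann}
Both of our data structures compare two points by a random sparse hyperplane through their midpoint. We first show that such comparisons suffice, and then construct them.

\begin{definition}[Separator]
A \textit{$(C,\tau)$-separator} for a vector $x\ne0$ is a distribution over $\tau$-sparse vectors $a$ such that
\[
  \Pr_a\big[\ip{a}{x/2+e}>0\big]\ge\tfrac23\qquad\text{for every $e$ with }\|e\|\le\|x\|/C .
\]
\end{definition}

\begin{tcolorbox}[breakable, enhanced]
\textbf{The Tournament Data Structure}

\medskip
\textbf{Data structure construction.}
\begin{enumerate}
  \item Store all pairwise distances in $X$, and the list of pairs sorted by decreasing distance.
  \item For each pair $u,v$, draw $\Theta(\log n)$ independent samples $a$ from a separator for $u-v$. Store each $a$ together with the threshold $\ip{a}{(u+v)/2}$.
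\end{enumerate}

\medskip
\textbf{Query processing.} Initially all points are \textit{active}. To \textit{compare} two active points $u,v$, let each stored sample $a$ vote for $u$ if $\ip{a}{q}$ exceeds its threshold, and for $v$ otherwise. The point with fewer votes becomes inactive, with ties broken arbitrarily. Use one of the following schedules until a single point is active, and output that point.

\medskip
\textit{Exact schedule.} Scan the sorted list, comparing each pair whose two points are both active.

\medskip
\textit{Fast schedule.} Repeat the following round.
\begin{enumerate}
  \item Pick a uniformly random active point $z$, and sort the active points by distance from $z$.
  \item While at least two points are active, let $u$ and $v$ be the first and last active points in this order. If $\|u-z\|\le\|v-z\|/2$, compare them. Otherwise go to Step 3.
  \item Let $R$ be the largest distance from $z$ to an active point. Pair up the active points uniformly at random, leaving out at most one. Compare each pair whose distance exceeds $R/4$.
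\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:tournament}
Suppose every nonzero vector has a $(C,\tau)$-separator. Then the tournament data structure uses space $O(n^2\tau\log n)$ and makes $O(n\tau\log n)$ probes. On each fixed query, with probability at least $1-\frac1{10n}$:
\begin{itemize}
  \item the exact schedule gives approximation $C+1$; and
  \item the fast schedule gives approximation $8C+1$.
\end{itemize}
The exact schedule takes time $O(n^2+n\tau\log n)$. The fast schedule takes expected time $O(n\tau\log n)$.
\end{lemma}
\begin{proof}
Each comparison deactivates one point, so there are $n-1$ comparisons. Each takes $O(\tau\log n)$ probes and time. This gives the bounds on probes and on the time of the exact schedule. The space bound is immediate.

\textit{Approximation.} Whenever two points are compared, the diameter of the active set is at most $\gamma$ times their distance. For the exact schedule this holds with $\gamma=1$. For the fast schedule it holds with $\gamma=8$. Indeed, in Step 2 the diameter is at most $2\|v-z\|$, while $\|u-v\|\ge\|v-z\|/2$. In Step 3 the diameter is at most $2R$.

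Consider a stored pair $u,v$, and put $x=u-v$. If $q=u+e$, then $q-(u+v)/2=x/2+e$. If $q=v+e$, then $q-(u+v)/2=-(x/2-e)$. So if $q$ is within $\|u-v\|/C$ of one of the two points, each sample votes for that point with probability at least $2/3$.

Let $u^*$ be a nearest neighbor of $q$, at distance $r^*$. By Hoeffding's inequality and a union bound, with probability at least $1-\frac1{10n}$ the point $u^*$ has a strict majority against every other point $v$ with $\|v-u^*\|\ge Cr^*$. Assume this holds. If $u^*$ stays active, it is the output. Otherwise it loses to a point at distance less than $Cr^*$. At that moment the active set has diameter at most $\gamma Cr^*$, and it contains both $u^*$ and the eventual output. So the output is within $(\gamma C+1)r^*$ of $q$.

\textit{Time of the fast schedule.} Consider a round that starts with an active set $Y$ of size $m\ge2$. Apart from comparisons, it takes time $O(m\log m)$. We show that it deactivates at least $m/32$ points in expectation. Then the sum of $m$ over all rounds has expectation at most $32n$, which finishes the proof.

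Let $\rho$ be the smallest radius of a closed ball that is centered in $Y$ and contains at least $m/2$ points of $Y$. Let $Y'$ be the set of points of $Y$ in such a ball. With probability at least $1/2$ we have $z\in Y'$; condition on such a $z$. If Step 2 deactivates at least $m/4$ points, we are done.

Otherwise more than $3m/4$ points are still active, including some point of $Y'$. That point is within $2\rho$ of $z$. Since the loop has stopped, $2\rho>R/2$, that is, $R/4<\rho$. By the choice of $\rho$, each active point has fewer than $m/2$ points of $Y$ within distance $R/4$. So more than $m/4$ active points are farther than $R/4$ from it. Step 3 forms at least $m/4$ pairs, and each is compared with probability at least $1/4$. It therefore deactivates at least $m/16$ points in expectation.
\end{proof}

\subsection{ANN from Sparse Embeddings and Proving Theorem \ref{thm:ds}}
The first separator is a single row of the embedding, chosen by importance sampling.

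\begin{lemma}\label{lem:sep-basic}
Suppose a norm has a $t$-sparse embedding into $\ell_\infty(\ell_p)$ with distortion $D$, where $p\ge1/2$. Then every $x\neq0$ has an $(18D,t)$-separator.
\end{lemma}
\begin{proof}
Choose a block $A$ with $\|Ax\|_p\ge\|x\|/D$. Sample a row $a$ with probability $|\ip{a}{x}|^p/\|Ax\|_p^p$, and change its sign if necessary so that $\ip{a}{x}>0$.

If $\ip{a}{x/2+e}\le0$, then $|\ip{a}{x}|\le2|\ip{a}{e}|$. For $\|e\|\le\|x\|/(18D)$, the rows with this property have total probability at most
\[
  \frac{2^p\|Ae\|_p^p}{\|Ax\|_p^p}\le\Big(\frac{2D\|e\|}{\|x\|}\Big)^p\le9^{-p}\le\frac13 .\qedhere
\]
\end{proof}

Theorem \ref{thm:ds} follows from Lemma \ref{lem:sep-basic} and Lemma \ref{lem:tournament} with the fast schedule.

\subsection{Proof of Theorem \ref{thm:boost}}
When $p>1$, averaging many rows removes the distortion from the approximation factor.

\begin{lemma}\label{lem:sep-boost}
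Suppose a norm has a $t$-sparse embedding into $\ell_\infty(\ell_p)$ with distortion $D$, where $p\in(1,2]$. Let $p'=p/(p-1)$, let $\delta\in(0,1/2)$, and put $M=\lceil(12D/\delta)^{p'}\rceil$. Then every $x\ne0$ has a $\big((\frac12-\delta)^{-1},Mt\big)$-separator.
\end{lemma}
\begin{proof}
Let $f$ be a linear functional of dual norm 1 with $f(x)=\|x\|$. Write $a_{jk}$ for the $k$-th row of the block $A_j$. Through the embedding, $f$ defines a functional of norm at most $D$ on a subspace of $\ell_\infty(\ell_p)$. The dual of $\ell_\infty(\ell_p)$ is $\ell_1(\ell_{p'})$. So the Hahn--Banach theorem gives vectors $w_j=(w_{jk})_k$ with
\[
  f(z)=\sum_{j,k}w_{jk}\ip{a_{jk}}{z}\quad\text{for all }z,\qquad W:=\sum_j\|w_j\|_{p'}\le D .
\]
Discard the indices with $w_{jk}=0$. Sample an index $(j,k)$ with probability
\[
  \pi_{jk}=\frac{\|w_j\|_{p'}}{W}\cdot\frac{|w_{jk}|^{p'}}{\|w_j\|_{p'}^{p'}},
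\]
and let $b=(w_{jk}/\pi_{jk})\,a_{jk}$. Then $\E\ip{b}{z}=f(z)$. Since $p'(p-1)=p$, we have $\pi_{jk}^{1-p}|w_{jk}|^p=W^{p-1}\|w_j\|_{p'}$. Therefore
\[
  \E|\ip{b}{z}|^p\le W^{p-1}\sum_j\|w_j\|_{p'}\|A_jz\|_p^p\le D^p\|z\|^p .
\]
Let $a$ be the average of $M$ independent copies of $b$, so that $a$ is $Mt$-sparse. Centering at most doubles an $L_p$ norm. By the von Bahr--Esseen inequality,
\[
  \E|\ip{a}{z}-f(z)|\le\big(\E|\ip{a}{z}-f(z)|^p\big)^{1/p}\le4DM^{-1/p'}\|z\|\le\frac\delta3\|z\| .
\]
Now let $z=x/2+e$ with $\|e\|\le(\frac12-\delta)\|x\|$. Then $\|z\|\le\|x\|$ and $f(z)\ge\delta\|x\|$. By Markov's inequality, $\ip{a}{z}\le0$ with probability at most $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boost}]
Apply Theorem \ref{thm:general} with $p=(1+s)/2$. This gives a $t$-sparse embedding into $\ell_\infty(\ell_p)$ with distortion $D=O_s(cTt^{1/s})$. Apply Lemma \ref{lem:sep-boost} with $\delta=\eps/8$. We obtain $(C,\tau)$-separators with $C\le2+\eps$ and $\tau=(2cTt/\eps)^{O_s(1)}$. Now use Lemma \ref{lem:tournament} with the exact schedule.
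\end{proof}

\begin{proof}[Proof of the upper bound in Corollary \ref{cor:schatten}]
The ratio of the Schatten-$\alpha$ norm to the Frobenius norm varies by a factor of at most $D=m^{|1/2-1/\alpha|}$. So a multiple of the identity is a 1-sparse embedding into $\ell_2$ with distortion $D$. Apply Lemma \ref{lem:sep-boost} with $p=2$ and $\delta=\eps/8$, and then Lemma \ref{lem:tournament} with $n=2$.
\end{proof}

\appendix
\section{Proofs of Lower Bounds}\label{sec:lower-proofs}
This appendix shows that Theorem \ref{thm:boost} is sharp, and proves Theorem \ref{thm:rigid}. All the arguments hide a small change to the query at an unknown location, as in the lower bound of \cite{WZ26}. We write $e_i$ for the standard basis vectors and $\mathbf 1$ for the all-ones vector.

\begin{lemma}\label{lem:hide}
Consider a $c$-approximation algorithm with $t$ probes that, on some query $q$, outputs the point $u$ with probability at most $1/2$. Let $h_1,\ldots,h_N$ have disjoint supports, and suppose $u$ is the only valid answer on each query $q+h_i$. Then $t\ge N/6$.
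\end{lemma}
\begin{proof}
A run on $q$ meets at most $t$ of the supports. So for some $i$, it meets the support of $h_i$ with probability at most $t/N$. When it does not, the run on $q+h_i$ with the same random bits is identical. Hence $2/3\le1/2+t/N$.
\end{proof}

\begin{lemma}\label{lem:three}
For each $d$ there is a norm on $\R^d$ with $\frac13\|z\|_2\le\|z\|\le2\|z\|_2$ and the following property. For every $c<3$ and all large enough $d$, it is $(c,t)$-testable only if $t\ge d/6$.
\end{lemma}
These norms have type 2 with constant 6, and by Theorem \ref{thm:ds} they are $(O(1),O(1))$-testable.
\begin{proof}
Let $\delta=1/\sqrt d$ and $x=\delta\mathbf 1$. Define
\[
  \|z\|=\max\Big\{\tfrac13\|z\|_2,\ \max_i|\ip{x}{z}+z_i|\Big\}.
\]
The comparison with $\ell_2$ is immediate. Direct calculation gives $\|2e_i-x\|\le1+\delta$ and $\|2e_i+x\|\ge3$.

Take the dataset $\{x,-x\}$ and suppose $c(1+\delta)<3$. Then $x$ is the only valid answer on each query $2e_i$, and $-x$ is the only valid answer on each query $-2e_i$. On the query $0$, one of the two answers has probability at most $1/2$. Apply Lemma \ref{lem:hide} to that answer.
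\end{proof}

\begin{lemma}\label{lem:notype}
For $K>2$, the norm $\|z\|=\max\{\|z\|_1/K,\ |\sum_iz_i|\}$ on $\R^d$ is $(O(K),O(1))$-testable. For $c<K/2$, it is $(c,t)$-testable only if $t\ge d/6$.
\end{lemma}
\begin{proof}
The norm lies between $\|z\|_1/K$ and $\|z\|_1$, so the first claim follows from Theorem \ref{thm:ds}.

For the second, take the dataset $\{0,x\}$ with $x=\mathbf 1/d$. On the query $x$, the answer $0$ is invalid. The query $x-e_i$ is within $2/K$ of $0$ and at distance 1 from $x$, so $0$ is its only valid answer. Apply Lemma \ref{lem:hide}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $a,b,h$ be finitely supported, with the support of $h$ disjoint from those of $a$ and $b$. We claim that
\begin{equation}\label{eq:order}
  \|a\|<\|b\|\quad\Longrightarrow\quad\|a+h\|\le\|b+h\| .
\end{equation}
Suppose not. Choose $\eps>0$ with $(1+\eps)\|a\|<\|b\|$ and $(1+\eps)\|b+h\|<\|a+h\|$. Let $h_1,\ldots,h_N$ be copies of $h$ on new, pairwise disjoint sets of coordinates, and take the dataset $\{-a,-b\}$. On the query $0$, the only $(1+\eps)$-approximate answer is $-a$. By symmetry, on each query $h_i$ the only such answer is $-b$. Lemma \ref{lem:hide} gives $t\ge N/6$ for every $N$, contradicting the hypothesis.

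Now suppose $\|a\|=\|b\|>0$. Apply \eqref{eq:order} to $(1-\delta)a$ and $b$, let $\delta\to0$, and then exchange the roles of $a$ and $b$. We obtain $\|a+h\|=\|b+h\|$. In other words, any part of a vector may be replaced by another vector of the same norm, placed on new coordinates, without changing the norm of the whole.

Let $\phi(k)=\|e_1+\cdots+e_k\|$. Replacing one entry at a time by a run of ones gives
\begin{equation}\label{eq:blocks}
  \|(\phi(k_1),\ldots,\phi(k_m))\|=\phi(k_1+\cdots+k_m).
\end{equation}
Taking all $k_i$ equal to $k$ shows that $\phi(km)=\phi(k)\phi(m)$. A symmetric norm is monotone in the absolute values of the coordinates, so $\phi$ is nondecreasing. Also $1\le\phi(k)\le k$. Comparing powers of $k$ with powers of 2 now shows that $\phi(k)=k^\beta$ for some $\beta\in[0,1]$.

If $\beta=0$, monotonicity shows that the norm is $\ell_\infty$. This is impossible, since under $\ell_\infty$ every approximation below 3 requires $\Omega(d)$ probes \cite[Theorem 1]{WZ26}.

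So $\beta>0$; put $p=1/\beta$. By \eqref{eq:blocks}, the norm agrees with $\ell_p$ on all vectors whose entries are $p$-th roots of positive integers. Positive multiples of these vectors are dense in the nonnegative orthant of each $\R^m$. By continuity and invariance under signs, the norm equals $\ell_p$.
\end{proof}

\end{document}
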